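\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
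\newcommand{\dz}{\partial_z}
\newcommand{\nH}{\nabla_{\mathrm{H}}}
\newcommand{\nX}{\nabla_{\mathrm{X}}}
\newcommand{\DeltaH}{\Delta_{\mathrm{H}}}
\newcommand{\divH}{\operatorname{div}_{\mathrm{H}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mb}{\overline{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title[Compressible primitive equations]{An elementary approach to strong well-posedness of the compressible primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorems of Hieber, Iida, Roy and Z\"ochling on local strong well-posedness for large data and global strong well-posedness for small data of the compressible primitive equations. Functional calculus and spectral theory are replaced by maximal regularity of the heat equation, a damped ordinary differential equation and the basic energy identity. One argument covers their three pressure laws and extends the global result to the case $\gamma=2$ with gravity.
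\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The primitive equations model the large scale motion of the atmosphere and the ocean. They arise when the vertical momentum equation of the Navier--Stokes system is replaced by the hydrostatic balance, and their analysis was initiated by Lions, Temam and Wang \cite{LTW:92}. In the incompressible case, strong solutions exist globally for large data by a theorem of Cao and Titi \cite{CT:07}; see \cite{HK:16} for the $\rL^p$-setting.

We are concerned with the compressible case. Let $G=\R^2/\Z^2$ and $\Omega=G\times(0,1)$, with coordinates $(x,z)$. The density $\varrho$, the horizontal velocity $v\in\R^2$ and the vertical velocity $w$ satisfy
\begin{equation}\label{eq:cpe}
\left\{
\begin{aligned}
\dt\varrho+\divH(\varrho v)+\dz(\varrho w)&=0, &&\text{ on }\Omega\times(0,T),\\
\varrho(\dt v+v\cdot\nH v+w\,\dz v)-Lv+\nH P(\varrho)&=0, &&\text{ on }\Omega\times(0,T),\\
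\dz P(\varrho)&=-g\varrho, &&\text{ on }\Omega\times(0,T).
\end{aligned}
\right.
\end{equation}
The subscript $\mathrm H$ indicates differentiation in $x$, the function $P$ is the pressure law, and
\[
L:=\mu\Delta+\mu'\nH\divH,\qquad\text{where }\ \mu>0\ \text{ and }\ \nu:=\mu+\mu'>0 .
\]
On the top and the bottom of $\Omega$ we require
\begin{equation}\label{eq:bc}
v|_{z=1}=0,\qquad \dz v|_{z=0}=0,\qquad w|_{z=0}=w|_{z=1}=0 .
\end{equation}

By energy methods, Liu and Titi constructed global weak solutions for degenerate viscosities \cite{LT:19}, local strong solutions \cite{LT:21} and, without gravity, global strong solutions close to incompressible flows \cite{LT:20}. The work closest to ours is that of Hieber, Iida, Roy and Z\"ochling \cite{HIRZ:25}, who introduced Lagrangian coordinates along the vertically averaged velocity. For data in $\rH^{1,q}\times\rB^{2-2/p}_{qp}$ with $p,q>2$ they proved local well-posedness in three cases: $P(\varrho)=\varrho^\gamma$ with gravity for $\gamma=1$ and for $\gamma=2$, and a general increasing $P$ without gravity. In the first and the third case they also obtained global existence and exponential decay for small data.

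The proof in \cite{HIRZ:25} establishes a bounded $\mathcal H^\infty$-calculus for the hydrostatic Lam\'e and Stokes operators, by means of the theories of cylindrical boundary value problems \cite{N:12} and of products of non-commuting operators \cite{HH:05}. The spectrum is then located with the Babu\v{s}ka--Brezzi and Lax--Milgram theorems, difference quotients and a bootstrap in $q$. Operator theoretic methods of this kind also underlie the later articles on the two-dimensional \cite{HJMZ:26} and the heat-conducting \cite{Z:26} equations.

Here we prove the three theorems of \cite{HIRZ:25} without these tools, and obtain the global result for $\gamma=2$ along the way. The time regularity of the density asserted there has to be understood along the flow, since it fails in Eulerian coordinates; see Remarks~\ref{rem:compare} and~\ref{rem:euler}. Our proof rests on three observations.
\begin{enumerate}[(i)]
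\item In the physical vertical coordinate, $L$ has constant coefficients and commutes with reflections in $z$. The Lam\'e system therefore splits into two heat equations on a torus, and the density is a scalar factor which can be frozen. This gives the linear estimate, uniformly in time, up to a lower order term.
\item At an equilibrium, two computations remove the lower order term. A weighted vertical average of the momentum equation is a damped ordinary differential equation for the density gradient. After this only the $\rL^p(0,T;\rL^2)$-norm of the velocity is left, and it is controlled by multiplying the energy identity by a power of the energy. Exponential decay follows by absorption.
\item The excess mass of a vertical fluid column, multiplied by the Jacobian of the flow, has mean value zero at all times. With this unknown the mean of the density needs no separate treatment, and one contraction argument gives both the local and the global result.
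\end{enumerate}

Several ingredients are borrowed. The flow is that of \cite{HIRZ:25}, written with a weighted average as in \cite{Z:26}, and the anisotropic estimate of $w\,\dz v$ follows \cite{HK:16,HIRZ:25}. Multiplying the density by the Jacobian is classical, see \cite{Dan:14}, and so are reflection and freezing of coefficients. The damped equation is a hydrostatic version of the effective viscous flux, or effective velocity, of compressible Navier--Stokes theory \cite{Hof:95,Des:97,Lio:98,Has:11}. For the linearized Navier--Stokes system, the strategy of obtaining time independent $\rL^p$-estimates with the help of energy estimates goes back to Mucha and Zaj\k{a}czkowski \cite{Muc:01,MZ:02}; see \cite{DT:22} for a semigroup approach.

Section~\ref{sec:prelim} contains the results and the classical facts on which we rely. We change coordinates in Section~\ref{sec:lagrange} and solve the linear problem in Section~\ref{sec:linear}. The local and the global theorem are proved in Sections~\ref{sec:local} and~\ref{sec:global}.

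\section{Preliminaries and Main Results}\label{sec:prelim}

We write $\ov f:=\int_0^1 f\dd z$. In each of the three cases the hydrostatic balance leads to
\begin{equation}\label{eq:structure}
\varrho=m(z)\,\xi(t,x)+r(z)\quad\text{and}\quad \nH P(\varrho)=\varrho\,k(\xi)\nH\xi ,
\end{equation}
with a new unknown $\xi>0$, smooth functions $m>0$ and $r\geq0$ on $[0,1]$, and $k\in C^\infty(0,\infty)$.

\medskip
\noindent{\em 1. The case $\gamma=1$ with gravity.}
For $P(\varrho)=\varrho$ and $g=1$ we have $m=\e^{-z}$, $r=0$ and $k(\xi)=1/\xi$.

\medskip
\noindent{\em 2. The case $\gamma=2$ with gravity.}
For $P(\varrho)=\varrho^2$ we have $m=1$, $k=2$ and $r'=-g/2$. The profile used in \cite{HIRZ:25} is $r=z/2$, which belongs to $g=-1$. For $g=1$ we take $r=(1-z)/2$.

\medskip
\noindent{\em 3. The case of a general pressure law without gravity.}
For $g=0$ and smooth $P$ with $P'>0$ on the range of $\varrho$ we have $m=1$, $r=0$ and $k(\xi)=P'(\xi)/\xi$.

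\medskip
From now on $m$, $r$ and $k$ are arbitrary functions as in \eqref{eq:structure}. Integrating the continuity equation over $(0,1)$ and over $(0,z)$, we see that \eqref{eq:cpe}, together with the boundary conditions for $w$, is equivalent to
\begin{equation}\label{eq:red}
\left\{
\begin{aligned}
\mb\,\dt\xi+\divH\ov{\varrho v}&=0,\\
\dt v+v\cdot\nH v+w\,\dz v&=\varrho^{-1}Lv-k(\xi)\nH\xi,\\
\varrho w&=-\int_0^z\divH\Big(\varrho v-\frac{m}{\mb}\,\ov{\varrho v}\Big)\dd z' ,
\end{aligned}
\right.
\end{equation}
where $\varrho=m\xi+r$. We prescribe $(\xi,v)(0)=(\xi_0,v_0)$.

\begin{rem}\label{rem:systems}
For $\gamma=1$, the system in \cite{HIRZ:25} is written in the variable $(1-\e^{-z})/(1-\e^{-1})$. This smooth change of the vertical coordinate preserves all function spaces below, and the vertical average used there becomes $\ov{mv}/\mb$. The formulas for $w$ printed there amount to writing $\mb\,\xi w$ instead of $\varrho w$ in \eqref{eq:red}$_3$. Our proofs apply to that variant as well, with $1/(\mb\,\zeta)$ in place of the prefactor $1/\hat\varrho$ in \eqref{eq:B}.
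\end{rem}

Let $\rY:=\{v\in\rH^{2,q}(\Omega;\R^2)\colon v|_{z=1}=0,\ \dz v|_{z=0}=0\}$. For $0<T\leq\infty$ we set
\begin{gather*}
\E^v_{1,T}:=\rH^{1,p}(0,T;\rL^q(\Omega;\R^2))\cap\rL^p(0,T;\rY),\\
\|v\|_{\E^v_{1,T}}:=\|\dt v\|_{\rL^p(\rL^q)}+\|v\|_{\rL^p(\rH^{2,q})}+\|v\|_{\rL^\infty(\rB^{2-2/p}_{qp})} .
\end{gather*}
Here and below we omit the time interval and the domain when they are clear. Mixed norms in space are written as in $\rL^\infty_z\rL^q_x:=\rL^\infty(0,1;\rL^q(G))$. The data are those of \cite{HIRZ:25}.

\medskip
\noindent{\bf Assumption (A)}: The exponents $p,q\in(2,\infty)$ satisfy $\frac1p+\frac1{2q}\neq\frac12$, and
\begin{enumerate}[(i)]
\item $\xi_0\in\rH^{1,q}(G)$ with $\min\xi_0>0$,
\item $v_0\in\rB^{2-2/p}_{qp}(\Omega;\R^2)$ with $v_0|_{z=1}=0$, and with $\dz v_0|_{z=0}=0$ if $\frac1p+\frac1{2q}<\frac12$.
\end{enumerate}

\medskip
A \emph{strong solution} on a compact interval $[0,T]$ is a pair
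\begin{equation}\label{eq:class}
\xi\in\rL^\infty(0,T;\rH^{1,q}(G))\cap\rH^{1,p}(0,T;\rL^q(G)),\qquad v\in\E^v_{1,T},
\end{equation}
with $\xi>0$ on $[0,T]\times G$, which satisfies \eqref{eq:red} almost everywhere. Note that such a $\xi$ is continuous and that $\xi(t)\in\rH^{1,q}(G)$ for every $t$. The field $b:=\ov{mv}/\mb$ lies in $\rL^p(0,T;\rH^{2,q}(G))\subset\rL^1(0,T;C^1(G))$, so it has a flow $\rX$, given by
\[
\dt\rX(t,x)=b(t,\rX(t,x)),\qquad\rX(0,x)=x .
\]
We write $(f\circ\rX)(t,x,z):=f(t,\rX(t,x),z)$.

\begin{thm}[local strong well-posedness]\label{thm:local}\mbox{}\\
Let $T>0$ and let {\rm(A)} hold. Then \eqref{eq:red} has a strong solution on $[0,a]$ for some $a=a(\xi_0,v_0)\in(0,T]$. It satisfies
\[
\xi\circ\rX\in\rH^{1,p}(0,a;\rH^{1,q}(G)),\qquad v\circ\rX\in\E^v_{1,a},\qquad M_1^*\leq\xi\leq M_2^*
\]
with constants $M_1^*,M_2^*>0$. Two strong solutions with the same data coincide as long as both exist.
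\end{thm}

\begin{thm}[global strong well-posedness for small data]\label{thm:global}\mbox{}\\
Let $p,q$ be as in {\rm(A)}, and let $\xi_*>0$ with $k(\xi_*)>0$. There is $\eta_0>0$ such that for every $\eta\in(0,\eta_0)$ there are $\delta_0,C>0$ with the following property. If $(\xi_0,v_0)$ satisfies {\rm(A)},
\[
\int_G\xi_0\dd x=\xi_*\quad\text{and}\quad\|(\xi_0-\xi_*,v_0)\|_{\rH^{1,q}(G)\times\rB^{2-2/p}_{qp}(\Omega)}\leq\delta<\delta_0,
\]
then the strong solution exists for all times, $\xi\geq\xi_*/2$, and
\begin{equation}\label{eq:decay}
\begin{aligned}
&\|\e^{\eta t}(\xi\circ\rX-\xi_*)\|_{\rH^{1,p}(\R_+;\rH^{1,q})}
+\|\e^{\eta t}(\xi-\xi_*)\|_{(\rL^p\cap\rL^\infty)(\R_+;\rH^{1,q})}\\
&\qquad+\|\e^{\eta t}\dt\xi\|_{\rL^p(\R_+;\rL^q)}+\|\e^{\eta t}v\|_{\E^v_{1,\infty}}\leq C\delta .
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
The condition $k(\xi_*)>0$ holds in all three cases, because $\xi_*$ lies in the range of $\xi_0$. Thus we recover \cite[Theorems~2.2, 2.3 and~2.4]{HIRZ:25}, read as they are proved there: the existence time depends on both data, integrability over $\R_+$ refers to $\xi-\xi_*$, and the time derivative of the density gradient is taken in Lagrangian coordinates. In those statements $\xi$ is written where we have $\xi\circ\rX$. The next remark shows that this cannot be taken literally. The Eulerian class \eqref{eq:class} is the one adopted later in \cite{HJMZ:26}. We do not discuss the extensions to other exponents $\gamma$ with gravity and to an infinite layer, which are mentioned without proof in remarks of \cite{HIRZ:25}.
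\end{rem}

\begin{rem}\label{rem:euler}
In general $\dt\xi\notin\rL^p(0,a;\rH^{1,q}(G))$, even for small data. Take $v_0=(\eps\cos(\pi z/2),0)$ with $\eps>0$, and a positive $\xi_0=\xi_0(x_1)$ in $\rH^{1,q}\setminus\rB^{2-1/p}_{qp}$. By uniqueness the solution does not depend on $x_2$. For small $a$, the function $b_1\in C([0,a];\rH^{1,q})$ is positive, and
\[
\dt\xi+b_1\partial_{x_1}\xi=-\xi\divH b-\divH\ov{rv}/\mb\in\rL^p(0,a;\rH^{1,q}).
\]
If $\dt\xi$ belonged to this space, then so would $\partial_{x_1}\xi$. Hence $\xi\in\rH^{1,p}(\rH^{1,q})\cap\rL^p(\rH^{2,q})$, and its initial value would lie in $(\rH^{1,q},\rH^{2,q})_{1-1/p,p}=\rB^{2-1/p}_{qp}$, a contradiction.
\end{rem}

Besides the usual Sobolev and interpolation inequalities, we use the following three classical facts.

\begin{enumerate}
\item[(T)] \emph{Traces} (\cite[Section~III.4.10]{Ama:95}, \cite{Ama:19}, \cite[Section~4.3.3]{Tri:78}). The space $\rY_\tr:=(\rL^q,\rY)_{1-1/p,p}$ consists of the functions in (A)(ii) and carries the Besov norm. It embeds into $\rH^{1,q}$ since $p>2$. Every $v_0\in\rY_\tr$ is the initial value of some $v\in\E^v_{1,\infty}$ with $\|v\|_{\E^v_{1,\infty}}\leq C\|v_0\|_{\rY_\tr}$. Every $v\in\E^v_{1,T}$ is continuous with values in $\rY_\tr$. If $v(0)=0$, then the third term in $\|v\|_{\E^v_{1,T}}$ is bounded by a multiple of the first two, uniformly in $T$.

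\item[(H)] \emph{Heat equation} (\cite{HP:97}, \cite[Chapter~6]{PS:16}). Let $\T:=G\times(\R/4\Z)$, $d_1,d_2>0$ and $T<\infty$. For $f\in\rL^p(0,T;\rL^q(\T))$ the problem $\dt u-d_1\DeltaH u-d_2\dz^2u=f$, $u(0)=0$, has a unique solution in $\rH^{1,p}(\rL^q(\T))\cap\rL^p(\rH^{2,q}(\T))$, and
\[
[u]:=\|\dt u\|_{\rL^p(\rL^q)}+\|u\|_{\rL^p(\rH^{2,q})}\leq C\big(\|f\|_{\rL^p(\rL^q)}+\|u\|_{\rL^p(\rL^q)}\big).
\]
The constant is independent of $T$ and locally uniform in $d_1,d_2$.

\item[(Q)] \emph{Riesz transforms.} The projection $Q:=\nH\DeltaH^{-1}\divH$ onto gradient fields is bounded on $\rL^q(G;\R^2)$. It commutes with derivatives, and $\DeltaH Q=\nH\divH$. On functions of $(x,z)$ we let it act for each fixed $z$.
\end{enumerate}

\section{Lagrangian coordinates and the excess mass}\label{sec:lagrange}

As $q>2$, the space $\rH^{1,q}(G)$ is a Banach algebra embedded in $C(G)$. Applying this for each $z$ gives
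\begin{equation}\label{eq:mult}
\|\varphi f\|_{\rH^{j,q}(\Omega)}\leq C\|\varphi\|_{\rH^{1,q}(G)}\|f\|_{\rH^{j,q}(\Omega)},\qquad j=0,1 .
\end{equation}
Fix $\eps_*>0$ such that $\|\chi\|_{\rH^{2,q}(G;\R^2)}<\eps_*$ implies $|\nH\chi|\leq1/2$ for the Jacobian matrix of $\chi$. For such $\chi$ the map $\rX=\mathrm{id}+\chi$ is a $C^1$-diffeomorphism of $G$, and the matrices $(\nH\rX)^{\pm1}$ are bounded in $\rH^{1,q}(G)$ independently of $\chi$. We put
\[
J:=\det\nH\rX\geq\tfrac14\quad\text{and}\quad\nX:=(\nH\rX)^{-\top}\nH,\quad\text{so that}\quad(\nH f)\circ\rX=\nX(f\circ\rX).
\]

\begin{lem}\label{lem:comp}
The map $f\mapsto f\circ\rX$ and its inverse are bounded on $\rH^{j,q}(G)$ and $\rH^{j,q}(\Omega)$ for $j=0,1,2$, on $\rY$ and on $\rY_\tr$, uniformly for $\|\chi\|_{\rH^{2,q}}<\eps_*$.
\end{lem}

\begin{proof}
For $j=0,1$ this holds because $\rX$ is uniformly bi-Lipschitz. By \eqref{eq:mult} and the case $j=1$, the $\rH^{1,q}$-norms of $\nH(f\circ\rX)$, $(\nH f)\circ\rX$ and $\nH f$ are comparable. Since composition commutes with $\dz$ and preserves the boundary conditions, this settles $j=2$ and $\rY$. The claim for $\rY_\tr$ follows by interpolation.
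\end{proof}

Let $\xi_*:=\int_G\xi_0\dd x$ and $\varrho_*(z):=m(z)\xi_*+r(z)$. The excess mass of the column over a point $x$ is $\ov{\varrho-\varrho_*}=\mb(\xi-\xi_*)$. Our unknown is $U=(\sigma,V)$, where
\begin{equation}\label{eq:unknown}
\sigma:=\mb\,J\,(\xi\circ\rX-\xi_*)\quad\text{and}\quad V:=v\circ\rX .
\end{equation}
With $\mathrm S:=\{\sigma\in\rH^{1,q}(G)\colon\int_G\sigma\dd x=0\}$, the corresponding spaces are
\begin{gather*}
\X_0:=\mathrm S\times\rL^q(\Omega;\R^2),\qquad\X_1:=\mathrm S\times\rY,\qquad\X_\tr:=\mathrm S\times\rY_\tr,\\
\E_{0,T}:=\rL^p(0,T;\X_0),\qquad\E_{1,T}:=\rH^{1,p}(0,T;\X_0)\cap\rL^p(0,T;\X_1),
\end{gather*}
and we use the norm $\|U\|_{\E_{1,T}}:=\|\dt U\|_{\rL^p(\X_0)}+\|U\|_{\rL^p(\X_1)}+\|U\|_{\rL^\infty(\X_\tr)}$.

The coefficients of the transformed system depend on a pair $c=(\chi,\sigma)$ in the open set
\[
\cO:=\Big\{(\chi,\sigma)\in\rH^{2,q}(G;\R^2)\times\mathrm S\colon\ \|\chi\|_{\rH^{2,q}}<\eps_*\ \text{ and }\ \zeta:=\xi_*+\frac{\sigma}{\mb\,J}>0\text{ on }G\Big\}.
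\]
For $c\in\cO$ let $\hat\varrho:=m\zeta+r$, and let $L_\rX$ be the operator $L$ with $\nX$ in place of $\nH$. We define linear operators $\cA(c)$ and $\cB(c)$ by
\begin{align}
\cA(c)(\varphi,V)&:=\Big(-J\,\nX\cdot\ov{\varrho_*V},\ \ \frac1{\hat\varrho}L_\rX V-k(\zeta)\nX\frac{\varphi}{\mb\,J}\Big),\label{eq:A}\\
\cB(c)V&:=\Big((\nH\rX)^{-1}\Big(V-\frac{\ov{mV}}{\mb}\Big),\ \ -\frac1{\hat\varrho}\int_0^z\nX\cdot\Big(\hat\varrho V-\frac m{\mb}\,\ov{\hat\varrho V}\Big)\dd z'\Big).\label{eq:B}
\end{align}
The three-dimensional field $\cB(c)V$ is the velocity relative to the moving coordinates.

\begin{lem}\label{lem:lip}
The maps $\cA\colon\cO\to\mathcal L(\X_1,\X_0)$ and $\cB\colon\cO\to\mathcal L(\rH^{1,q}(\Omega),\rL^\infty_z\rL^q_x)$ are locally Lipschitz.
\end{lem}

\begin{proof}
Multiplication and inversion in a Banach algebra are locally Lipschitz. Hence $J^{\pm1}$, $(\nH\rX)^{-1}$ and $\zeta$ are locally Lipschitz functions of $c$ with values in $\rH^{1,q}(G)$, and so are $k(\zeta)$ and $1/\hat\varrho$ with values in $\rL^\infty(\Omega)$. The operators depend on $c$ only through multiplication by these functions. At most one derivative is applied after a multiplication by a function of the first group, and none after a multiplication by $k(\zeta)$ or $1/\hat\varrho$. The claim thus follows from \eqref{eq:mult}. For $\cB$ we also use that $\rH^{1,q}(\Omega)\hookrightarrow\rL^\infty_z\rL^q_x$ and that $\int_0^z$ maps $\rL^q(\Omega)$ boundedly into this space. Finally, the first component of \eqref{eq:A} lies in $\mathrm S$, because $\int_GJ\,\nX\cdot f\dd x=\int_G\divH(f\circ\rX^{-1})\dd x=0$.
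\end{proof}

For $U=(\sigma,V)\in\E_{1,T}$ we set
\[
c_U(t):=\Big(\frac1{\mb}\int_0^t\ov{mV}(s)\dd s,\ \sigma(t)\Big).
\]
With $U_0=(\sigma_0,v_0):=(\mb(\xi_0-\xi_*),v_0)\in\X_\tr$ and $\nabla=(\nH,\dz)$, the transformed problem is
\begin{equation}\label{eq:lag}
\dt U=\cA(c_U)U-\big(0,\ \cB(c_U)V\cdot\nabla V\big),\qquad U(0)=U_0 .
\end{equation}
It includes the requirement that $c_U(t)\in\cO$ for all $t$.

\begin{lem}\label{lem:equiv}
If $T<\infty$ and $U\in\E_{1,T}$ solves \eqref{eq:lag}, then $(\xi,v):=(\zeta,V)\circ\rX^{-1}$ is a strong solution of \eqref{eq:red} with flow $\rX$, and $\zeta\in\rH^{1,p}(0,T;\rH^{1,q}(G))$. Conversely, every strong solution is of this form on a sufficiently short interval $[0,T]$.
\end{lem}

\begin{proof}
Let a strong solution be given. If $\int_0^T\|b\|_{\rH^{2,q}}\dd t$ is small, then by Lemma~\ref{lem:comp} the Picard iterates $\chi_0=0$, $\chi_{n+1}(t)=\int_0^tb\circ(\mathrm{id}+\chi_n)\dd s$ satisfy $\|\chi_n(t)\|_{\rH^{2,q}}\leq\eps_*/2$. They converge uniformly to $\chi=\rX-\mathrm{id}$, which therefore obeys the same bound. We define $U$ by \eqref{eq:unknown}.

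In both directions we now have $\|\chi(t)\|_{\rH^{2,q}}<\eps_*$ and $\dt\rX=b\circ\rX=\ov{mV}/\mb$. This function lies in $\rL^p(\rH^{2,q})$, so $J^{\pm1}\in\rH^{1,p}(\rH^{1,q})$. It is also bounded, so $(t,x)\mapsto(t,\rX(t,x))$ is bi-Lipschitz. The chain rule and Liouville's formula give
\begin{equation}\label{eq:chain}
\dt(f\circ\rX)=(\dt f+b\cdot\nH f)\circ\rX\quad\text{and}\quad\dt J=J\,(\divH b)\circ\rX .
\end{equation}
By this and Lemma~\ref{lem:comp}, composition with $\rX$ and with $\rX^{-1}$ preserves the classes in \eqref{eq:class}.

In terms of $\theta:=\mb(\xi-\xi_*)$, equation \eqref{eq:red}$_1$ reads $\dt\theta+\divH(\theta b)=-\divH\ov{\varrho_*v}$. By \eqref{eq:chain} it is equivalent to $\dt\sigma=-J\,\nX\cdot\ov{\varrho_*V}$, which is the first component of \eqref{eq:lag}. This equation implies $\sigma\in\rH^{1,p}(0,T;\mathrm S)$, and hence $\zeta\in\rH^{1,p}(\rH^{1,q})$. Writing $v\cdot\nH v=b\cdot\nH v+(v-b)\cdot\nH v$ in \eqref{eq:red}$_2$, inserting \eqref{eq:red}$_3$ and composing with $\rX$, we obtain exactly the second component of \eqref{eq:lag}.
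\end{proof}

\section{Linear Theory: Reduction to the Heat Equation}\label{sec:linear}

If $\chi=0$, then $\cA(c)$ is of the form
\[
A(\sigma,V)=\big(-\divH\ov{\varrho_*V},\ \alpha LV-\beta\nH\sigma\big)\quad\text{with}\quad\alpha,\beta\in C(G\times[0,1]),\ \ \alpha>0 .
\]
For any such $A$ and $F=(F_1,F_2)$ we consider
\begin{equation}\label{eq:lin}
\dt U-AU=F,\qquad U(0)=U_0 .
\end{equation}

\begin{prop}\label{prop:lin}
For $T<\infty$, $U_0\in\X_\tr$ and $F\in\E_{0,T}$, problem \eqref{eq:lin} has a unique solution $U\in\E_{1,T}$, and
\begin{equation}\label{eq:lower}
\|U\|_{\E_{1,T}}\leq C\big(\|U_0\|_{\X_\tr}+\|F\|_{\E_{0,T}}+\|U\|_{\E_{0,T}}\big)
\end{equation}
with $C$ independent of $T$. There is $T_0\in(0,1]$ such that the last term can be omitted for $T\leq T_0$.
\end{prop}

\begin{proof}
We subtract an extension of $U_0$, given by $\e^{-t}\sigma_0$ in the first component and by (T) in the second, and may then assume $U_0=0$.

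\smallskip
\noindent{\em Step 1: reflection.}
Extend $V\in\rH^{2,q}(\Omega;\R^2)$ to the torus $\T$ by the rules $V(x,-z)=V(x,z)$ and $V(x,2-z)=-V(x,z)$. The extension lies in $\rH^{2,q}(\T)$ if and only if $V\in\rY$. By (Q),
\[
L=\mu\Delta\,(1-Q)+(\nu\DeltaH+\mu\dz^2)\,Q .
\]
Hence $L$ commutes with both reflections. Moreover, treating $(1-Q)V$ and $QV$ separately, we see that (H) holds for the operator $\dt-\alpha_0L$, locally uniformly in the constant $\alpha_0>0$.

\smallskip
\noindent{\em Step 2: the estimate.}
Let $U\in\E_{1,T}$ be a solution, and extend $\alpha$ evenly across $z=0$ and $z=1$. Then $\alpha\in C(\T)$, and $f:=\dt V-\alpha LV$ is the extension of $F_2-\beta\nH\sigma$ by the rules of Step~1. Given $\eps>0$, choose a finite smooth partition of unity $(\varphi_j)$ on $\T$ and values $\alpha_j$ of $\alpha$ such that $|\alpha-\alpha_j|\leq\eps$ on the support of $\varphi_j$. We have
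\[
(\dt-\alpha_jL)(\varphi_jV)=\varphi_jf+(\alpha-\alpha_j)L(\varphi_jV)-\alpha\big(L(\varphi_jV)-\varphi_jLV\big),
\]
and the last term is of first order in $V$. Step~1 gives
\[
[\varphi_jV]\leq C\eps\,[\varphi_jV]+C_\eps\big(\|f\|_{\rL^p(\rL^q)}+\|V\|_{\rL^p(\rH^{1,q})}\big),
\]
where $C$ is independent of $\eps$. We fix $\eps=1/(2C)$, sum over $j$ and absorb with the help of $\|V\|_{\rH^{1,q}}\leq\eps'\|V\|_{\rH^{2,q}}+C_{\eps'}\|V\|_{\rL^q}$. The result is $[V]\leq C(\|F\|_{\E_{0,T}}+\|U\|_{\E_{0,T}})$. The first equation yields the same bound for $\|\dt\sigma\|_{\rL^p(\rH^{1,q})}$. The $\rL^\infty(\X_\tr)$-norm is controlled by (T) and by $\|\sigma(t)\|_{\mathrm S}^p\leq p\int_0^t\|\sigma\|_{\mathrm S}^{p-1}\|\dt\sigma\|_{\mathrm S}\dd s$. This proves \eqref{eq:lower}. Since $\|U\|_{\E_{0,T}}\leq CT^{1/p}\|U\|_{\E_{1,T}}$, the last term in \eqref{eq:lower} is absorbed for $T\leq T_0$ if $T_0$ is small.

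\smallskip
\noindent{\em Step 3: existence.}
Step~2 applies to the coefficients $(1-s+s\alpha,\,s\beta)$, with $C$ and $T_0$ independent of $s\in[0,1]$. For $s=0$ the problem is solvable: extend $F_2$ by reflection and solve $\dt V-LV=F_2$ on $\T$. By uniqueness $V$ has the symmetries of $F_2$, so it satisfies the boundary conditions, and $\sigma$ is found by integration in time. The method of continuity now gives solvability for $s=1$ and $T\leq T_0$. Any finite $T$ is reached in finitely many steps.
\end{proof}

\section{Local well-posedness}\label{sec:local}

We freeze the coefficients at a point $c_\circ\in\cO$ and write \eqref{eq:lag} as \eqref{eq:lin} with $A=\cA(c_\circ)$ and $F=\cN(U)$, where
\[
\cN(U):=\big(\cA(c_U)-\cA(c_\circ)\big)U-\big(0,\ \cB(c_U)V\cdot\nabla V\big).
\]
The following local and global settings are treated together:
\begin{align*}
&\text{(L)}\qquad c_\circ=(0,\sigma_0), &&\eta=0, &&T\leq1, &&\tau:=T^{(1-2/q)/p};\\
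&\text{(G)}\qquad c_\circ=(0,0), &&\eta>0, &&T=\infty, &&\tau:=1 .
\end{align*}
We write $|U|_1:=\|\e^{\eta t}U\|_{\E_{1,T}}$ and $|F|_0:=\|\e^{\eta t}F\|_{\E_{0,T}}$, and we put
\[
\Ball_R:=\{U\in\E_{1,T}\colon U(0)=U_0,\ |U|_1\leq R\}.
\]

\begin{lem}\label{lem:nonlin}
There are $\eps_0,C_0>0$, which depend on $c_\circ$, $\eta$ and the fixed parameters but not on $T$ or $R$, with the following property. If $\tau R\leq\eps_0$ and $U,U'\in\Ball_R$, then $c_U(t)\in\cO$ for all $t$, and
\[
|\cN(U)|_0\leq C_0\tau R^2,\qquad|\cN(U)-\cN(U')|_0\leq C_0\tau R\,|U-U'|_1 .
\]
\end{lem}

\begin{proof}
In the norm of $\rH^{2,q}\times\mathrm S$ we have
\begin{equation}\label{eq:coeff}
\sup_t\|c_U-c_\circ\|\leq C\tau R\quad\text{and}\quad\sup_t\|c_U-c_{U'}\|\leq C\tau|U-U'|_1 .
\end{equation}
Indeed, in case (L) both differences vanish at $t=0$, and H\"older's inequality, applied to their time derivatives, gives the factor $T^{1-1/p}\leq\tau$. In case (G) the second component is part of the norm, and for the first one we use $\e^{-\eta t}\in\rL^{p/(p-1)}(\R_+)$. For small $\eps_0\leq1$, the values of $c_U$ and $c_{U'}$ therefore lie in a ball in $\cO$ around $c_\circ$ on which, by Lemma~\ref{lem:lip}, $\cA$ and $\cB$ are bounded and Lipschitz. Both estimates for the first summand of $\cN$ now follow from \eqref{eq:coeff}, the difference being $(\cA(c_U)-\cA(c_\circ))(U-U')+(\cA(c_U)-\cA(c_{U'}))U'$.

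For the second summand let $u:=\cB(c_U)V$ and $u':=\cB(c_{U'})V'$. Since $\rY_\tr\hookrightarrow\rH^{1,q}$,
\[
\sup_t\|u\|_{\rL^\infty_z\rL^q_x}\leq CR\quad\text{and}\quad\sup_t\|u-u'\|_{\rL^\infty_z\rL^q_x}\leq C(1+\tau R)|U-U'|_1 .
\]
The Gagliardo--Nirenberg inequality on $G$ and H\"older's inequality in $z$ and $t$ give
\[
\|\e^{\eta t}\nabla V\|_{\rL^p(\rL^q_z\rL^\infty_x)}\leq C\|\e^{\eta t}V\|_{\rL^p(\rH^{1,q})}^{1-2/q}\|\e^{\eta t}V\|_{\rL^p(\rH^{2,q})}^{2/q}\leq C\tau|U|_1 ,
\]
and likewise for $V'$ and $V-V'$. It remains to apply $\|fh\|_{\rL^q(\Omega)}\leq\|f\|_{\rL^\infty_z\rL^q_x}\|h\|_{\rL^q_z\rL^\infty_x}$ to $u\cdot\nabla V$ and to $u\cdot\nabla(V-V')+(u-u')\cdot\nabla V'$.
\end{proof}

\begin{cor}\label{cor:fix}
Suppose that \eqref{eq:lin} with $A=\cA(c_\circ)$ has a unique solution whenever $|F|_0<\infty$, and that
\begin{equation}\label{eq:K}
|U|_1\leq K\big(\|U_0\|_{\X_\tr}+|F|_0\big).
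\end{equation}
If $R\geq2K\|U_0\|_{\X_\tr}$ and $\tau R\leq\min\{\eps_0,1/(2KC_0)\}$, then \eqref{eq:lag} has exactly one solution in $\Ball_R$.
\end{cor}

\begin{proof}
The set $\Ball_R$ is complete for $|\cdot|_1$ and contains the solution of \eqref{eq:lin} with $F=0$. Send $U\in\Ball_R$ to the solution of \eqref{eq:lin} with $F=\cN(U)$. By Lemma~\ref{lem:nonlin}, this maps $\Ball_R$ into itself with Lipschitz constant $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In setting (L), Proposition~\ref{prop:lin} gives \eqref{eq:K} with one constant $K$ for all intervals of length at most $T_0$. Given any $R\geq2K\|U_0\|_{\X_\tr}$, Corollary~\ref{cor:fix} thus applies on all sufficiently short intervals $[0,a]$. Lemma~\ref{lem:equiv} then provides a strong solution with the stated regularity. The bounds for $\xi$ hold because it is continuous and positive on $[0,a]\times G$.

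Now consider two strong solutions with the same data. On a short interval both come from solutions of \eqref{eq:lag}, by Lemma~\ref{lem:equiv}. We choose $R\geq2K\|U_0\|_{\X_\tr}$ larger than the norms of these two solutions and then shorten the interval until Corollary~\ref{cor:fix} applies. Hence they agree near $t=0$. The values of a strong solution satisfy (A) at every time, so the argument can be restarted at the last time up to which they agree. This proves uniqueness.
\end{proof}

\section{Global in time existence}\label{sec:global}

It remains to verify \eqref{eq:K} in setting (G).

\subsection{The linearization at the equilibrium}\mbox{}\\
Let $\kappa:=k(\xi_*)/\mb>0$. For $A=\cA(0,0)$, problem \eqref{eq:lin} reads
\begin{equation}\label{eq:stokes}
\left\{
\begin{aligned}
\dt\sigma+\divH\ov{\varrho_*V}&=F_1,\\
\dt V-\varrho_*^{-1}LV+\kappa\nH\sigma&=F_2,\\
(\sigma,V)(0)&=U_0 .
\end{aligned}
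\right.
\end{equation}

\begin{prop}\label{prop:decay}
There are $\eta_0,K>0$ such that for $\eta\in[0,\eta_0)$, $U_0\in\X_\tr$ and $\e^{\eta t}F\in\E_{0,\infty}$ the solution of \eqref{eq:stokes} satisfies
\[
\|\e^{\eta t}U\|_{\E_{1,\infty}}\leq K\big(\|U_0\|_{\X_\tr}+\|\e^{\eta t}F\|_{\E_{0,\infty}}\big).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lin} there is a unique solution on every finite interval $(0,T)$. We put
\[
N:=\|U\|_{\E_{1,T}}<\infty\quad\text{and}\quad D:=\|U_0\|_{\X_\tr}+\|F\|_{\E_{0,T}} .
\]
All constants below are independent of $T$.

\smallskip
\noindent{\em Step 1: damping of the density.}
By (Q) and the first equation,
\[
Q\,\ov{\varrho_*LV}=\nu\nH\divH\ov{\varrho_*V}+\mu Q\,\ov{\varrho_*\dz^2V}=\nu\nH(F_1-\dt\sigma)+\mu Q\,\ov{\varrho_*\dz^2V}.
\]
We multiply the second equation by $\varrho_*^2$, average in $z$ and apply $Q$. For
\[
h:=\nu\nH\sigma+Q\,\ov{\varrho_*^2V}\quad\text{and}\quad\lambda:=\frac{\kappa}{\nu}\,\ov{\varrho_*^2}>0
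\]
this gives the ordinary differential equation
\begin{equation}\label{eq:ode}
\dt h+\lambda h=\nu\nH F_1+Q\Big(\ov{\varrho_*^2(F_2+\lambda V)}+\mu\,\ov{\varrho_*\dz^2V}\Big)\quad\text{in }\rL^q(G;\R^2).
\end{equation}
The last term is of lower order. Indeed, as $\dz V|_{z=0}=0$,
\[
\ov{\varrho_*\dz^2V}=\varrho_*(1)\,\dz V|_{z=1}-\ov{\varrho_*'\dz V}\quad\text{and}\quad\big\|\dz V|_{z=1}\big\|_{\rL^q(G)}^q\leq q\|\dz V\|_{\rL^q}^{q-1}\|\dz^2V\|_{\rL^q}.
\]
Young's inequality and Ehrling's lemma for the compact embedding $\rH^{2,q}\hookrightarrow\rH^{1,q}$ therefore yield, for every $\eps>0$,
\[
\|V\|_{\rL^q}+\big\|\ov{\varrho_*\dz^2V}\big\|_{\rL^q(G)}\leq\eps\|V\|_{\rH^{2,q}}+C_\eps\|V\|_{\rL^2}.
\]
We solve \eqref{eq:ode} by convolution with $\e^{-\lambda t}\in\rL^1(\R_+)$ and use Poincar\'e's inequality for $\sigma\in\mathrm S$ to get
\[
\|U\|_{\E_{0,T}}\leq C\big(\|h\|_{\rL^p(\rL^q)}+\|V\|_{\rL^p(\rL^q)}\big)\leq C\big(D+\eps N+C_\eps\|V\|_{\rL^p(\rL^2)}\big).
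\]
Inserting this into \eqref{eq:lower} and choosing $\eps$ small, we arrive at
\begin{equation}\label{eq:step1}
N\leq C\big(D+\|V\|_{\rL^p(\rL^2)}\big).
\end{equation}

\smallskip
\noindent{\em Step 2: the energy identity.}
Let $E:=\kappa\int_G\sigma^2+\int_\Omega\varrho_*|V|^2$. We test the two equations with $\kappa\sigma$ and $\varrho_*V$. The coupling terms cancel, and
\[
\tfrac12E'+\mu\|\nabla V\|_{\rL^2}^2+\mu'\|\divH V\|_{\rL^2}^2=\kappa\int_GF_1\sigma+\int_\Omega\varrho_*F_2\cdot V\leq CE^{1/2}\|F\|_{\X_0}.
\]
By Plancherel's theorem, $\|\divH V\|_{\rL^2}\leq\|\nH V\|_{\rL^2}$. Since $\mu+\mu'>0$ and $V|_{z=1}=0$, the two viscous terms add up to at least $\mu\|\dz V\|_{\rL^2}^2\geq\mu\|V\|_{\rL^2}^2$. We multiply by $E^{p/2-1}$, which dominates a positive multiple of $\|V\|_{\rL^2}^{p-2}$ because $p>2$, and obtain
\[
\tfrac1p\big(E^{p/2}\big)'+C^{-1}\|V\|_{\rL^2}^p\leq CE^{(p-1)/2}\|F\|_{\X_0}.
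\]
As $E^{1/2}\leq C\|U\|_{\X_0}$, integration in time and H\"older's inequality give
\begin{equation}\label{eq:step2}
\|V\|_{\rL^p(\rL^2)}^p\leq C\big(D^p+N^{p-1}D\big).
\end{equation}

\smallskip
\noindent{\em Step 3: conclusion.}
By \eqref{eq:step1} and \eqref{eq:step2} we have $N^p\leq C(D^p+N^{p-1}D)$. Young's inequality gives $N\leq C_1D$ with a constant $C_1$ independent of $T$ and of the data. Now $\e^{\eta t}U$ solves \eqref{eq:stokes} with right-hand side $\e^{\eta t}F+\eta\,\e^{\eta t}U$, so that
\[
\|\e^{\eta t}U\|_{\E_{1,T}}\leq C_1\big(\|U_0\|_{\X_\tr}+\|\e^{\eta t}F\|_{\E_{0,T}}+\eta\|\e^{\eta t}U\|_{\E_{1,T}}\big).
\]
For $\eta<\eta_0:=1/(2C_1)$ we absorb the last term. Letting $T\to\infty$ proves the claim with $K=2C_1$.
\end{proof}

\subsection{The nonlinear problem}\mbox{}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\eta\in(0,\eta_0)$ and $R:=2K\|U_0\|_{\X_\tr}\leq C\delta$. For small $\delta_0\leq1$, Proposition~\ref{prop:decay} and Corollary~\ref{cor:fix} in setting (G) give a solution of \eqref{eq:lag} on $\R_+$ with $\|\e^{\eta t}U\|_{\E_{1,\infty}}\leq C\delta$. By Lemma~\ref{lem:equiv} it defines a strong solution on every compact interval, and this solution is unique by Theorem~\ref{thm:local}.

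We have $\zeta-\xi_*=\sigma/(\mb\,J)$, where $\|1/J\|_{\rH^{1,q}}\leq C$ and $\|\dt J\|_{\rH^{1,q}}\leq C\|V\|_{\rH^{2,q}}$ uniformly in time. Hence
\[
\|\e^{\eta t}(\zeta-\xi_*)\|_{\rH^{1,p}(\R_+;\rH^{1,q})}+\|\e^{\eta t}(\zeta-\xi_*)\|_{\rL^\infty(\R_+;\rH^{1,q})}\leq C\delta .
\]
This bounds the first term of \eqref{eq:decay}, and it gives $\xi\geq\xi_*/2$ for small $\delta_0$. By Lemma~\ref{lem:comp}, the spatial norms of $(\xi-\xi_*,v)$ and $(\zeta-\xi_*,V)$ are comparable uniformly in time. Finally, $|b|\leq C\delta$, so \eqref{eq:chain} yields
\[
\|\dt\xi\|_{\rL^q}\leq C\big(\|\dt\zeta\|_{\rL^q}+\|\nH\zeta\|_{\rL^q}\big)\quad\text{and}\quad\|\dt v\|_{\rL^q}\leq C\big(\|\dt V\|_{\rL^q}+\|\nH V\|_{\rL^q}\big).
\]
These estimates bound the remaining terms of \eqref{eq:decay}.
\end{proof}

\end{document}
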